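\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{conjecture}[subsubsection]{Conjecture}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SBim}{\mathrm{SBim}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\title{Non-formal traces of Soergel categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

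\begin{abstract}
Gorsky, Hogancamp and Wedrich conjectured that the Hochschild complex of the category of Soergel bimodules of any Coxeter group is a formal dg algebra. This was known for finite Weyl groups. We prove the conjecture for all finite Coxeter groups and show that it is false in general. It fails for every irreducible affine Weyl group other than $\tilde A_1$. If all Coxeter exponents are finite, then it holds exactly when the group is finite. Both proofs use the deformation of Rouquier complexes by a second set of variables. In the deformed trace the braid generators satisfy a Hecke relation with a nilpotent parameter, and this relation obstructs formality.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with reflection faithful representation $V$, and let $R=\mathrm{Sym}(V)$. Elias and Lauda \cite{EL} showed that the trace of the category $\SBim(W)$ of Soergel bimodules is the algebra $R\rtimes W$. The derived trace is the Hochschild complex $\cT(W)$ of $\SBim(W)$, and the tensor product of bimodules makes it a dg algebra. Gorsky, Hogancamp and Wedrich \cite[Theorem 1.3]{GHW} computed its cohomology:
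\begin{equation}\label{eq:GHW}
H^*(\cT(W))\cong\bH:=(R\ot\Lambda V)\rtimes W.
\end{equation}
They conjectured that $\cT(W)$ is formal for every $W$ \cite[Conjecture 1.7]{GHW}. In this paper we show that the answer depends on $W$.

\begin{theorem}\label{thm:main}
Suppose that $m_{ss'}<\infty$ for all $s,s'\in S$. Then $\cT(W)$ is formal if and only if $W$ is finite.
\end{theorem}

The algebra $\cT(W)$ is the endomorphism algebra of the unit in the derived horizontal trace of $\SBim(W)$, which is the target of the derived annular link invariants \cite{GHW}. In geometric language this object is the Springer sheaf. Formality says that the category it generates is described by the algebra $\bH$ with no higher operations.

\subsection{Finite and infinite groups}

Theorem \ref{thm:main} is the combination of two statements.

\begin{theorem}\label{thm:fin}
If $W$ is a finite Coxeter group, then $\cT(W)$ is formal.
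\end{theorem}

For Weyl groups this is a theorem of Ho and Li \cite{HL}, who use graded character sheaves. An earlier formality theorem for the Springer sheaf is due to Rider \cite{Ri}. Our argument is algebraic and also covers the non-crystallographic groups.

\begin{theorem}\label{thm:inf}
Suppose there is a subset $J\subset S$ such that $W_J$ is infinite and $m_{ss'}<\infty$ for all $s,s'\in J$. Then $\cT(W)$ is not formal.
\end{theorem}

Thus the conjecture fails for the affine Hecke category of type $\tilde A_2$, and for all irreducible affine types except $\tilde A_1$. As far as we know, no non-formal example was known before.

\subsection{The deformed trace}

Our method comes from the work of Oblomkov and Rozansky \cite{OR}. In order to exhibit the $q\to t/q$ symmetry of link homology, they give each variable $x_i$ a dual partner $y_i$. A braid then acts by an object of a deformed category that depends on its permutation, and its trace lives on the doubled space. For Soergel bimodules this deformation is the $y$-ification of Gorsky and Hogancamp \cite{GH}. We use the idea of \cite{OR}, though none of its theorems, and we apply it to $\cT(W)$.

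The $y$-ification of the Rouquier complex $F_\beta$ of a braid has a character $T_\beta$. It lies in the cohomology of a deformation of $\cT(W)$ with odd parameters $\xi_i\in V^*$. At $\xi=0$ it is the image of $\beta$ in $W$, but to first order in $\xi$ it remembers more.

\begin{theorem}\label{thm:hecke}
The map $\beta\mapsto T_\beta$ is multiplicative. There is a sign $c$, independent of $s\in S$, such that
\[T_s-T_s^{-1}=c\,(d\alpha_s\ot\alpha_s^\vee)\,\hat s+\text{terms of order at least two in }\xi.\]
\end{theorem}

Here $d\alpha_s\in\Lambda^1V$, and $\hat s$ records the permutation of the braid; see Section \ref{sec:braid} for the definitions. Koszul duality identifies $\xi_i$ with $\partial/\partial x_i$ and $dx_i$ with $\partial/\partial y_i$. Under this identification the Hecke parameter $d\alpha_s\ot\alpha_s^\vee$ is the Poisson bivector of the symplectic plane attached to the root, that is, the bivector preserved by the Fourier transform of this plane.

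\subsection{The obstruction}

If $\cT(W)$ is formal, then the $T_s$ can be realized in an explicit unipotent extension of $W$. We replace them with the involutions $(T_s^2)^{-1/2}T_s$, as in Drinfeld's unitarization of a braiding \cite{Dr}. These involutions violate the braid relations in the second order, by an amount proportional to $m_{ss'}-2$. We view them as a connection on the space tiled by the chambers of $W_J$. One component of its holonomy is nonzero on a small loop around a flat of codimension two and is zero on a large loop around the same flat. This contradiction proves Theorem \ref{thm:inf}. A related role of the faces of codimension two appears in the work of Etingof and Rains \cite{ER} on deformations of Coxeter group algebras.

\section{The trace algebra}

\subsection{Notations}

We work over $\CC$, and $S$ is finite. The representation $V$ comes with linearly independent roots $\alpha_s\in V$ and linearly independent coroots $\alpha_s^\vee\in V^*$, such that
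\[\langle\alpha_{s'},\alpha_s^\vee\rangle=-2\cos(\pi/m_{ss'}),\qquad s(v)=v-\langle v,\alpha_s^\vee\rangle\alpha_s.\]
It is finite-dimensional and \emph{reflection faithful}: it is faithful, and $1-g$ has rank one only if $g$ is a reflection. Such a representation always exists \cite{So}. For a reflection $t$ we write $1-t=\alpha_t\ot\alpha_t^\vee$, where $\alpha_t$ is a root. We fix dual bases $x_i$ of $V$ and $\xi_i$ of $V^*$.

All our objects have an internal and a cohomological grading, and only the second one produces signs. The elements of $V\subset R$ have internal degree $2$. For $v\in R$ we denote by $v^L$ and $v^R$ the left and the right multiplication on a bimodule.

Let $\one=R$ and $B_s=R\ot_{R^s}R(1)$. Let $\eps\colon B_s\to\one$ be the multiplication, and let $\eta\colon\one\to B_s$ send $1$ to $(\alpha_s\ot1+1\ot\alpha_s)/2$. Then
\begin{equation}\label{eq:dots}
\eps\eta=\alpha_s,\qquad v^L-(sv)^R=\langle v,\alpha_s^\vee\rangle\,\eta\eps\quad\text{on }B_s\quad(v\in V).
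\end{equation}
The Rouquier complexes are $F_s=[B_s\xrightarrow{\eps}\one(1)]$ and $F_s^{-1}=[\one(-1)\xrightarrow{\eta}B_s]$, with $B_s$ in degree $0$. Up to homotopy they are mutually inverse and satisfy the braid relations \cite{Ro}. In particular, if $F$ is a tensor product of such complexes, then the cohomology of $\End(F)$ is $R$, placed in degree $0$.

\subsection{Hochschild chains}

For a dg category we denote by $C(\cdot)$ its normalized Hochschild complex. It is spanned by chains $(a_0;a_1,\dots,a_n)$ of cyclically composable morphisms, and we write $[a_0]$ for a chain of length zero. We allow morphisms of all internal degrees, and we assume that the monoidal structures are strict. The shuffle product then makes the Hochschild complex of a monoidal category a dg algebra.

We take for $\cT=\cT(W)$ the Hochschild complex of the dg category of bounded complexes of Soergel bimodules. We use the following standard facts.

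\begin{enumerate}
\item The inclusion $C(\SBim(W))\subset\cT$ is a quasi-isomorphism of dg algebras. It has a retraction of complexes $\tr$, which inserts the differentials of the complexes in all possible ways after the entries of a chain and then takes the supertrace \cite{Se}.
\item For $v\in R=\End(\one)$, multiplication by $[v]$ on the left or on the right replaces $a_0$ with $v^La_0$ or $v^Ra_0$ and does not change the other entries. Hence $\tr$ commutes with these operations.
\item Put $dv=(1;v)$ for $v\in V$. The elements $[v]$ and $dv$ define a $W$-equivariant quasi-isomorphism of dg algebras $A:=R\ot\Lambda V\to C(R)$, and $C(R)$ is a dg subalgebra of $\cT$.
\end{enumerate}

The isomorphism \eqref{eq:GHW} identifies $\bH=A\rtimes W$ with the cohomology of $\cT$ by means of the map in (3) and $s\mapsto[\id_{F_s}]$. It differs from the one in \cite{GHW} by the automorphism $s\mapsto-s$ of $\bH$.

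\subsection{Formality}

We call $\cT$ formal if it is connected to $\bH$ by a chain of quasi-isomorphisms of bigraded dg algebras. After composing with an automorphism of $\bH$, we may assume that the chain induces \eqref{eq:GHW}.

The notion does not change if one forgets the internal grading. We recall the standard argument, cf.\ \cite{Lu}. Let $(\bH,m)$ be a bigraded minimal $A_\infty$-model of $\cT$, and let $N$ be the coderivation of its bar construction induced by the cohomological degree on $\bH$. If $\cT$ is formal as an ordinary dg algebra, then $m$ commutes with a coderivation $N+\delta_2+\delta_3+\cdots$ of degree zero, where $\delta_n$ has $n$ inputs. The component of internal degree zero of this coderivation also commutes with $m$. Since $[N,\delta_n]=(1-n)\delta_n$, this component is conjugate to $N$ by a bigraded isotopy. Finally, an $A_\infty$-structure that commutes with $N$ has $m_n=0$ for $n\ge3$.

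\section{Braid group action}\label{sec:braid}

\subsection{Deformed Rouquier complexes}

Let $F$ be a complex of Soergel bimodules and $w\in W$. A \emph{$y$-ification} of $F$ with permutation $w$ is a linear map $h\colon V\to\End^{-1}(F)$, of internal degree zero, such that
\[[d,h(v)]=v^L-(w^{-1}v)^R,\qquad h(v)h(v')+h(v')h(v)=0.\]
Equivalently, the deformed differential $d+\sum h(x_i)y_i$ has square $\sum(x_i^L-(w^{-1}x_i)^R)y_i$.

By \eqref{eq:dots}, the complexes $F_s$ and $F_s^{-1}$ have $y$-ifications with permutation $s$, given respectively by
\begin{equation}\label{eq:h}
h(v)=\langle v,\alpha_s^\vee\rangle\,\eta,\qquad h(v)=\langle v,\alpha_s^\vee\rangle\,\eps.
\end{equation}
If $(F,h)$ and $(F',h')$ have permutations $w$ and $w'$, then
\begin{equation}\label{eq:hten}
v\mapsto h(v)\ot1+1\ot h'(w^{-1}v)
\end{equation}
is a $y$-ification of $F\ot F'$ with permutation $ww'$. Thus the Rouquier complex of any braid word has a $y$-ification \cite{GH}.

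\subsection{Characters}

Let $\Xi=\Lambda V^*$, where $V^*$ has cohomological degree $1$ and internal degree $-2$. We call the exterior degree in $\Xi$ the \emph{order}. For a bigraded dg algebra $B$ we put
\[B^\Xi=(B\ot\Xi)\rtimes W,\]
where $W$ acts only on $\Xi$. We denote the elements of this copy of $W$ by $\hat w$. Suppose that $\chi\in B\ot\Xi$ has positive order, cohomological degree $1$ and internal degree $0$, and that $d\chi+\chi^2=0$. Then $D=d+[\chi,-]$ is a differential on $B^\Xi$. It preserves the filtration by order, and it induces $d$ on the associated graded.

For $B=\cT$ we take $\chi=\sum[x_i]\ot\xi_i$. The complex $(\cT^\Xi,D)$ is the \emph{deformed trace}.

Given $w\in W$ and complexes $F,F'$, let $\Hom(F',F)_w$ be $\Hom(F',F)\ot\Xi$ with the differential $d+\kappa_w$, where
\[\kappa_w=\sum_i\bigl(x_i^L-(w^{-1}x_i)^R\bigr)\ot\xi_i.\]
We have $\hat w\chi\hat w^{-1}=\sum[w^{-1}x_i]\ot\xi_i$. Together with fact (2) this shows that $\phi\mapsto[\phi]\hat w$ is a chain map $\End(F)_w\to\cT^\Xi$.

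Let $(F,h)$ be the $y$-ified Rouquier complex of a braid word, with permutation $w$. Put $\bh=\sum h(x_i)\ot\xi_i$. Then $d\bh=\kappa_w$, and $\kappa_w$ commutes with $\bh$. Hence $e^{-\bh}$ is a cycle of $\End(F)_w$, and we define
\[T_F=[e^{-\bh}]\,\hat w\in H^0(\cT^\Xi,D).\]

\begin{proposition}\label{prop:braid}
The class $T_F$ depends only on the braid, and $T_{F\ot F'}=T_FT_{F'}$.
\end{proposition}

\begin{proof}
Since $\hat w\bh'\hat w^{-1}=\sum h'(w^{-1}x_i)\ot\xi_i$, multiplicativity follows from \eqref{eq:hten}.

The part of order $p$ in the associated graded of $\End(F)_w$ has cohomology only in degree $p$. So a cycle of degree zero in $\End(F)_w$ is determined, up to a boundary, by the homotopy class of its term of order zero.

Let $F$ and $F'$ come from two words for the same braid, and let $f\colon F\to F'$ and $g\colon F'\to F$ be inverse homotopy equivalences. Then $\psi=e^{-\bh}g$ is a cycle of $\Hom(F',F)_w$. By the previous paragraph, $\psi f$ is cohomologous to $e^{-\bh}$ and $f\psi$ is cohomologous to $e^{-\bh'}$. By fact (2),
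\[D\bigl((\psi;f)\,\hat w\bigr)=\pm\bigl([\psi f]-[f\psi]\bigr)\hat w.\]
Thus $T_F=T_{F'}$.
\end{proof}

We write $T_s$ for $T_{F_s}$. These elements are invertible and satisfy the braid relations.

\subsection{Hecke relation}

The next computation is a trace version of the skein triangle that relates $F_s$ and $F_s^{-1}$ in \cite{GH,GHM}. Together with Proposition \ref{prop:braid} it gives Theorem \ref{thm:hecke}.

\begin{proposition}\label{prop:hecke}
The class $T_s-T_s^{-1}$ is represented by a cycle with no term of order zero, whose term of order one is $d$-cohomologous to $c\,(d\alpha_s\ot\alpha_s^\vee)\hat s$. The sign $c$ does not depend on $s$.
\end{proposition}

\begin{proof}
By \eqref{eq:h},
\[T_s=\bigl([\id_{F_s}]-[\eta]\ot\alpha_s^\vee\bigr)\hat s,\qquad T_s^{-1}=\bigl([\id_{F_s^{-1}}]-[\eps]\ot\alpha_s^\vee\bigr)\hat s.\]
By facts (1) and (2), the map $\tr$ commutes with $D$ and does not change classes in $H^*(\cT^\Xi,D)$. It sends both identity maps to $[\id_{B_s}]-[\id_\one]$. It sends $[\eta]$ to $\pm(\eta;\eps)$ and $[\eps]$ to $\pm(\eps;\eta)$. So the difference is represented by a cycle
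\[\bigl(\pm(\eta;\eps)\pm(\eps;\eta)\bigr)\ot\alpha_s^\vee\,\hat s,\]
with signs that do not depend on $s$. This cycle has no term of order zero, so the expression in brackets is closed in the Hochschild complex. The chains $(\eta;\eps)$ and $(\eps;\eta)$ have opposite nonzero boundaries, hence the two signs agree. Finally, the boundary of $(\id_\one;\eps,\eta)$ is
\[(\eps;\eta)-(1;\eps\eta)+(\eta;\eps),\]
and $(1;\eps\eta)=d\alpha_s$.
\end{proof}

\section{Finite groups}

\subsection{Bimodule structure}

The map $A\to\cT$ makes $\cT$ a dg $A$-bimodule. We denote by $A_w$ the $A$-bimodule $Aw\subset\bH$. The following statement holds for every $W$.

\begin{proposition}\label{prop:bim}
For each $w\in W$ there is a morphism $A_w\to\cT$ in the derived category of dg $A$-bimodules that induces the inclusion $A_w\subset\bH$ on cohomology.
\end{proposition}

\begin{proof}
Let $(F,h)$ be the $y$-ified Rouquier complex of a positive word for $w$. Let $K$ be the Koszul complex of the elements $x_i^L-(w^{-1}x_i)^R$ of $R\ot R$, regarded as a commutative dg algebra. As in \cite{GHM}, the $y$-ification is a homomorphism of dg algebras $K\to\End(F)$ that extends the action of $R\ot R$. It induces a map
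\[C(K)\to C(\End F)\subset\cT,\qquad [1]\mapsto[\id_F].\]
The shuffle product and the two maps $R\to K$ make $C(K)$ a $C(R)$-bimodule. By the definition of the product in $\cT$, our map is a map of bimodules.

The quasi-isomorphism $K\to R$ sends $v^L$ to $v$ and $v^R$ to $wv$. Hence $C(K)$ is quasi-isomorphic to $C(R)$ with the right action twisted by $w$. By fact (3), this $A$-bimodule is quasi-isomorphic to $A_w$.
\end{proof}

\subsection{Averaging}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
The algebra $\bH$ is free over $A$. So the dg $(\bH,\cT)$-bimodule $P=\bH\ot_A\cT$ has cohomology $\bH\ot_A\bH$. Proposition \ref{prop:bim} and the multiplication in $\cT$ give a derived morphism $A_w\ot_A\cT\to\cT$ of $(A,\cT)$-bimodules. Since $\bH\ot_AA_{w^{-1}}\cong\bH$, we obtain a derived endomorphism
\[e_w\colon\ P\cong\bH\ot_AA_{w^{-1}}\ot_AA_w\ot_A\cT\longrightarrow\bH\ot_AA_{w^{-1}}\ot_A\cT\cong P.\]
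On cohomology it acts by $a\ot b\mapsto aw^{-1}\ot wb$.

Put $e=|W|^{-1}\sum_we_w$. On cohomology $e$ is an idempotent, and the multiplication $\bH\ot_A\bH\to\bH$ maps its image isomorphically onto $\bH$. Let $M$ be the homotopy colimit of the sequence $P\xrightarrow{e}P\xrightarrow{e}\cdots$. It is a dg $(\bH,\cT)$-bimodule whose cohomology is the regular bimodule $\bH$.

Let $m\in M$ be a cycle that represents $1$. The maps $a\mapsto am$ and $b\mapsto mb$ are quasi-isomorphisms $\bH\to M$ and $\cT\to M$. We conclude by the usual triangular matrix argument. The algebra $\bH\oplus M[-1]\oplus\cT$ of upper triangular matrices, with the differential
\[(a,n,b)\mapsto(0,\ am-mb-dn,\ db),\]
projects quasi-isomorphically onto both $\bH$ and $\cT$.
\end{proof}

\section{Infinite groups}

In this section we assume that $\cT$ is formal, and we show that a subset $J$ as in Theorem \ref{thm:inf} cannot exist.

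\subsection{A unipotent extension}

An element of $R_k\ot\Lambda^pV\ot\CC W\ot\Xi^q\subset\bH\ot\Xi$, where $k$ is the polynomial degree, has internal degree $2(k+p-q)$ and cohomological degree $q-p$. So in internal degree zero the cohomological degree equals $k$. In particular there is nothing in negative degrees, and the part of degree zero is the algebra
\[\cF=\bigoplus_p\cF_p,\qquad\cF_p=\Lambda^pV\ot\CC W\ot\Lambda^pV^*.\]
The \emph{sector} of $g\in W$ is the part of $\bH\ot\Xi$ whose group component is $g$. Conjugation by $\tilde w=w\hat w\in\bH^\Xi$ is the diagonal action of $W$ on $\bH\ot\Xi$, and we denote it by a dot. It sends the sector of $g$ to the sector of $wgw^{-1}$.

Let $\cU=1+\cF_1+\cF_2$, considered modulo $\cF_{\ge3}$. This is a unipotent group, and $1+\cF_2$ is central in it. The elements $\tilde w$ form the extension $\cU\rtimes W$. For a reflection $t$ we put
\[\tau_t=d\alpha_t\,t\ot\alpha_t^\vee\in\cF_1,\qquad\text{so that }w\cdot\tau_t=\tau_{wtw^{-1}}.\]

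Let $\Gamma\subset W$ be the normal subgroup of elements with finitely many conjugates. We call an element of $\cF_1$ \emph{admissible} if it is a sum of terms $dv\,g\ot\xi$ in which either $g\in\Gamma$, or $g$ is a reflection and $\xi=\alpha_g^\vee$.

\begin{proposition}\label{prop:transport}
There are elements $T_s=(1+a_s+\cdots)\tilde s\in\cU\rtimes W$, $s\in S$, such that
\begin{enumerate}
\item[(a)] the $T_s$ satisfy the braid relations;
\item[(b)] $T_s^2\equiv1+c\tau_s$ modulo $\cF_2$;
\item[(c)] the elements $a_s\in\cF_1$ are admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose quasi-isomorphisms $\cT\leftarrow B\to\bH$ that induce \eqref{eq:GHW}, the first one being surjective. Its kernel is acyclic, so $\chi$ lifts order by order to a solution of the Maurer--Cartan equation in $B\ot\Xi$. The image of this lift in $\bH\ot\Xi$ is an element
\[\chi'=\chi+\chi_2+\chi_3+\cdots,\qquad(\chi')^2=0,\]
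where $\chi=\sum x_i\ot\xi_i$ and $\chi_p$ has order $p$.

The maps $\cT^\Xi\leftarrow B^\Xi\to\bH^\Xi$ are filtered quasi-isomorphisms of dg algebras for the deformed differentials, and they preserve the grading by $\hat w$. The last algebra has no boundaries in bidegree $(0,0)$. So the classes $T_s$ become actual elements $(1+a_s+\cdots)\tilde s$ of $\bH^\Xi$ that commute with $\chi'$. They satisfy (a) by Proposition \ref{prop:braid}. Property (b) follows from Proposition \ref{prop:hecke} and the identity $T_s^2=1+(T_s-T_s^{-1})T_s$.

The operator $\partial=[\chi,-]$ on $\bH\ot\Xi$ has square zero, preserves the sectors and commutes with $W$. The equation $(\chi')^2=0$ in order three and the equation $\chi'T_s=T_s\chi'$ in order two read
\begin{equation}\label{eq:order2}
\partial\chi_2=0,\qquad\partial a_s=s\cdot\chi_2-\chi_2.
\end{equation}
Thus the $\partial$-cohomology class of $\chi_2$ is $W$-invariant. It involves finitely many sectors, so it vanishes in the sectors outside $\Gamma$. Conjugation of $\chi'$ and all $T_s$ by $1+\phi$, $\phi\in\cF_1$, replaces $\chi_2$ with $\chi_2-\partial\phi$ and preserves (a) and (b). So we may assume that $\chi_2$ lies in the sectors of $\Gamma$.

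By \eqref{eq:order2}, the component of $a_s$ in a sector $g\notin\Gamma$ is now killed by $\partial$. We have
\[\partial(dv\,g\ot\xi)=-\sum_i(x_i-gx_i)\,dv\,g\ot\xi_i\wedge\xi.\]
Write the component as $\sum_jdx_j\,g\ot\zeta_j$. If some $\zeta_j$ is nonzero, then the image of the transpose of $1-g$ lies in the line $\CC\zeta_j$. Since $g\ne1$ and $V$ is reflection faithful, $g$ is then a reflection and $\zeta_j\in\CC\alpha_g^\vee$. This proves (c).
\end{proof}

\subsection{Involutions}

Put $\ell_s=\log T_s^2$ and
\[\bar T_s=e^{-\ell_s/2}\,T_s=\exp(z_s+b_s)\,\tilde s,\qquad z_s\in\cF_1,\ b_s\in\cF_2.\]
Since $\ell_s$ commutes with $T_s$, we have $\bar T_s^2=1$. The element $z_s=a_s-c\tau_s/2$ is admissible.

\begin{lemma}\label{lem:defect}
Let $s\ne s'$ and $m=m_{ss'}<\infty$. Put $t_i=(ss')^{i-1}s$. Then
\[\log\,(\bar T_s\bar T_{s'})^m=-\tfrac14\,\Omega,\qquad\Omega=\sum_{1\le i<j\le m}[\tau_{t_i},\tau_{t_j}]\in\cF_2.\]
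\end{lemma}

\begin{proof}
Let $s_1\cdots s_m$ be the alternating word that starts with $s$. Put $\Delta=T_{s_1}\cdots T_{s_m}$, and let $L_i$ be the conjugate of $\ell_{s_i}$ by $T_{s_1}\cdots T_{s_{i-1}}$. Then $L_i\equiv c\tau_{t_i}$ modulo $\cF_2$. By the braid relation we also have $\Delta=T_{s_m}\cdots T_{s_1}$. Hence
\[\bar T_{s_1}\cdots\bar T_{s_m}=e^{-L_1/2}\cdots e^{-L_m/2}\,\Delta,\qquad\Delta^2=e^{L_m}\cdots e^{L_1}.\]
The Campbell--Hausdorff formula gives
\[\log\Delta^2=\sum L_i-\tfrac12\Omega,\qquad\log\bigl(e^{-L_1/2}\cdots e^{-L_m/2}\bigr)=-\tfrac12\sum L_i+\tfrac18\Omega.\]
Therefore $\bar T_{s_1}\cdots\bar T_{s_m}=e^{-\Omega/8}(\Delta^2)^{-1/2}\Delta$. For the other alternating word, $\Delta$ is the same and the order of the reflections $t_i$ is reversed, so $\Omega$ changes sign. The ratio of the two products is $(\bar T_s\bar T_{s'})^m$.
\end{proof}

In particular the $\bar T_s$ satisfy the relations of $W$ modulo $\cF_2$. So the elements $z_s$ extend to a cocycle $z\colon W\to\cF_1$, with $z(ww')=z(w)+w\cdot z(w')$.

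\subsection{Walls}

Suppose now that $J$ is as in Theorem \ref{thm:inf}, and choose it minimal. Then $W_J$ is irreducible, $|J|\ge3$, and all proper parabolic subgroups of $W_J$ are finite. Such a group is affine or compact hyperbolic \cite[Chapter 6]{Hu}. It acts on a Euclidean or hyperbolic space $\XX$ of dimension $|J|-1\ge2$, and a compact simplex $C$ is a fundamental chamber. For $g\in W_J$ we denote by $\XX^g$ its fixed set and by $Z(g)$ its centralizer in $W_J$.

\begin{lemma}\label{lem:support}
Let $f\in\cF$, and let $g\in W_J$ have finite order. The chambers $wC$, $w\in W_J$, such that $w\cdot f$ has a nonzero component in the sector of $g$ lie within a bounded distance from $\XX^g$.
\end{lemma}

\begin{proof}
For such $w$ the element $w^{-1}gw$ belongs to the finite set of sectors of $f$. So $w$ lies in one of finitely many cosets $Z(g)w_k$. The group $Z(g)$ preserves $\XX^g$.
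\end{proof}

\begin{lemma}\label{lem:fixed}
If $t\in W_J$ is a reflection, then $V^{Z(t)}=V^{W_J}$.
\end{lemma}

\begin{proof}
Suppose first that $\XX$ is hyperbolic. Then $V=V^{W_J}\oplus V_J$, where $V_J$ is the complexification of the Minkowski space that contains $\XX$. A vector $v\in V_J$ fixed by $Z(t)$ is orthogonal to $\alpha_t$, and the scalar product with $v$ is a $Z(t)$-invariant function on the wall $\XX^t$. The group $Z(t)$ acts on the wall cocompactly, because there are finitely many $W_J$-orbits of panels. So this linear function is bounded on a hyperboloid of positive dimension, and $v=0$.

Suppose that $\XX$ is Euclidean. Let $\delta\in V$ and $\delta^\vee\in V^*$ be the null root and the null coroot of $W_J$; both are nonzero. The translation by $\mu$ acts on $V$ by
\[v\mapsto v+\langle v,\delta^\vee\rangle\mu-\bigl(\langle v,\mu^\vee\rangle+\tfrac12|\mu|^2\langle v,\delta^\vee\rangle\bigr)\delta,\]
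where $\mu\mapsto\mu^\vee$ is the linear map that sends simple roots to simple coroots \cite[\S6.5]{Ka}. The group $Z(t)$ contains a lattice of translations that spans the direction of the wall, and this direction is nonzero. Hence a fixed vector of $Z(t)$ is killed by $\delta^\vee$, by all $\mu^\vee$ with $\mu$ parallel to the wall, and by $\alpha_t^\vee$. These functionals span all coroots of $W_J$.
\end{proof}

The next lemma shows that the first order terms of the $\bar T_s$ in the sectors of reflections can be essentially removed.

\begin{lemma}\label{lem:gauge}
After conjugating all $\bar T_s$ by the same element of $\cU$, we may assume the following. The $z_s$ are admissible, and for $s\in J$ and any reflection $t\in W_J$ the component of $z_s$ in the sector of $t$ lies in $V^{W_J}t\ot\alpha_t^\vee$.
\end{lemma}

\begin{proof}
A reflection $t\in W_J$ has infinitely many conjugates. So the component $f^t(w)$ of $z(w)$ in the sector of $t$ lies in $Vt\ot\alpha_t^\vee$. We regard $f^t$ as a function of the chamber $wC$, $w\in W_J$. Its increment from $wC$ to $wsC$ is the $t$-component of $w\cdot z_s$, so the increments are $W_J$-equivariant. By Lemma \ref{lem:support} they vanish outside a bounded neighborhood of the wall $\XX^t$. By equivariance the bound can be chosen uniformly in $t$.

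On each side of the wall, the complement of a tubular neighborhood is connected. So far from the wall $f^t$ takes only two values, $f^t_+$ on the positive side of $\alpha_t^\vee$ and $f^t_-$ on the negative side. Write
\[f_+^t-f_-^t=dv_t\,t\ot\alpha_t^\vee,\qquad v_t\in V.\]
The vector $v_t$ does not depend on the sign of $\alpha_t^\vee$. By equivariance it is fixed by $Z(t)$, hence $v_t\in V^{W_J}$ by Lemma \ref{lem:fixed}.

Put $n(w)=\sum_t(f^t(w)-f^t_\pm)$, where $t$ runs over the reflections of $W_J$ and the sign is that of the side of $\XX^t$ containing $wC$. The sum is finite, since only finitely many walls pass near a given chamber. The element $n=n(1)$ is admissible, and $n(w)=w\cdot n$. The chambers $C$ and $sC$ are separated only by the wall of $s$. So the part of $z_s$ in the sectors of reflections of $W_J$ equals
\[s\cdot n-n\pm dv_s\,s\ot\alpha_s^\vee.\]
Conjugation by $e^n$ replaces $z_s$ with $z_s+n-s\cdot n$.
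\end{proof}

This conjugation does not affect Lemma \ref{lem:defect}, since $1+\cF_2$ is central in $\cU$.

\subsection{Holonomy}

Since $W_J$ is irreducible, there are $s,s'\in J$ with $m=m_{ss'}\ge3$. Put $r=s's$. This is a rotation of order $m$ around the flat $\XX^r$ of codimension two. We have $V=V^r\oplus V_r$, where $V_r$ is the span of $\alpha_s$ and $\alpha_{s'}$.

We define a linear function $\lambda\colon\cF_2\to\CC$ as follows. Take the component in the sector of $r$, which lies in $\Lambda^2V\ot\Lambda^2V^*$. Project the first factor to $\Lambda^2V_r$ along $V^r$, and pair the result with the second factor.

If $t,t'$ are reflections of $W$ with $tt'=r$, then $\alpha_t$ and $\alpha_{t'}$ span $V_r$. So $t$ and $t'$ lie in the dihedral group $\langle s,s'\rangle$, and the angle between their walls is $\pi/m$. In this case
\begin{equation}\label{eq:tt}
\lambda(\tau_t\tau_{t'})=-\langle\alpha_t\wedge\alpha_{t'},\alpha_t^\vee\wedge\alpha_{t'}^\vee\rangle=-4\sin^2(\pi/m).
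\end{equation}

\begin{lemma}\label{lem:zz}
We have $\lambda\bigl((w\cdot z_u)(w'\cdot z_{u'})\bigr)=0$ for all $w,w'\in W_J$ and $u,u'\in J$.
\end{lemma}

\begin{proof}
Both factors are admissible. Suppose that sectors $g$ and $g'$ of the two factors satisfy $gg'=r$. Let $W^0$ be the irreducible component of $W$ that contains $W_J$. If $W^0$ is not affine, then it has no nontrivial amenable normal subgroup \cite{Co}, so the projection of $\Gamma$ to $W^0$ is trivial. If $W^0$ is affine, then $W^0=W_J$ and this projection consists of translations.

If $g$ or $g'$ were in $\Gamma$, then in the first case $r$ would be trivial or a reflection, and in the second case its linear part would be. This is impossible. So $g$ and $g'$ are reflections, and they lie in $W_J$. By Lemma \ref{lem:gauge}, the $\Lambda^2V$-component of their contribution lies in $V^{W_J}\wedge V$. It is killed by $\lambda$, since $V^{W_J}\subset V^r$.
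\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Let $\gamma$ be a closed gallery $w_0C,w_1C,\dots,w_kC=w_0C$ in $\XX$, with $w_i=w_{i-1}s_i$ and $s_i\in J$. The product $\bar T_{s_1}\cdots\bar T_{s_k}$ lies in $1+\cF_2$, and we put
\[\hol(\gamma)=\lambda\bigl(w_0\cdot\log(\bar T_{s_1}\cdots\bar T_{s_k})\bigr).\]
This number is additive in $\gamma$. It is not changed by backtracking, because $\bar T_s^2=1$. It is not changed by moving the base chamber along a gallery, because $1+\cF_2$ is central in $\cU$.

Consider the gallery around a face of codimension two. By Lemma \ref{lem:defect}, the logarithm in the definition of $\hol$ lies in the sectors of the stabilizer of this face. So $\hol$ vanishes on this gallery unless the face lies in $\XX^r$. A generic homotopy of loops changes the associated gallery only by backtracking and by passing across faces of codimension two. It follows that $\hol$ factors through
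\[H_1(\XX\setminus\XX^r)=\mathbb{Z}.\]
We compute it on a generator in two ways.

First we take the gallery around the face of $C$ fixed by $s$ and $s'$. In the notation of Lemma \ref{lem:defect} we have $t_it_j=r^{j-i}$. So the terms of $\Omega$ in the sector of $r$ are the $m-1$ products $\tau_{t_i}\tau_{t_{i+1}}$ and the product $-\tau_{t_m}\tau_{t_1}$. By \eqref{eq:tt},
\[\hol=(m-2)\sin^2(\pi/m)\ne0.\]

Next we take a circle of large radius, centered on $\XX^r$, in a plane orthogonal to $\XX^r$. After a small perturbation it defines a closed gallery $\gamma$ that also represents a generator. We have
\[w_0\cdot(\bar T_{s_1}\cdots\bar T_{s_k})=\prod_{i=1}^k\exp\bigl(w_{i-1}\cdot(z_{s_i}+b_{s_i})\bigr),\]
and therefore
\[\hol(\gamma)=\sum_i\lambda(w_{i-1}\cdot b_{s_i})+\frac12\sum_{i<j}\lambda\bigl([w_{i-1}\cdot z_{s_i},\,w_{j-1}\cdot z_{s_j}]\bigr).\]
The second sum vanishes by Lemma \ref{lem:zz}. All chambers of $\gamma$ are far from $\XX^r$, so the first sum vanishes by Lemma \ref{lem:support}. Thus $\hol(\gamma)=0$, which is a contradiction.
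\end{proof}

Theorem \ref{thm:main} follows from Theorem \ref{thm:fin} and from Theorem \ref{thm:inf} with $J=S$.

\section{Further directions and conjectures}

\subsection{Other Coxeter groups}

We have not decided formality for those infinite groups in which every subset of $S$ with finite exponents generates a finite group. Our obstruction needs a rotation of order at least three whose axis is linked by loops arbitrarily far away. The defect in Lemma \ref{lem:defect} vanishes when $m=2$, and such loops do not exist if $W$ acts properly on a tree. This suggests the following statement.

\begin{conjecture}
If $W$ is right-angled or virtually free, then $\cT(W)$ is formal.
\end{conjecture}

\subsection{Other realizations}

We used the reflection faithfulness of $V$ in Proposition \ref{prop:transport}, and the linear independence of the roots in Lemma \ref{lem:fixed}. For affine Weyl groups this corresponds to working equivariantly with respect to the loop rotation. It would be interesting to know whether the obstruction survives for the diagrammatic category attached to the Cartan subalgebra of the finite root system.

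\begin{thebibliography}{GHW}

\bibitem[Co]{Co} Y. de Cornulier, \emph{Semisimple Zariski closure of Coxeter groups}, J. Group Theory 12 (2009).

\bibitem[Dr]{Dr} V. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990).

\bibitem[EL]{EL} B. Elias, A. Lauda, \emph{Trace decategorification of the Hecke category}, J. Algebra 449 (2016).

\bibitem[ER]{ER} P. Etingof, E. Rains, \emph{New deformations of group algebras of Coxeter groups}, Int. Math. Res. Not. (2005).

\bibitem[GH]{GH} E. Gorsky, M. Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, arXiv:1712.03938.

\bibitem[GHM]{GHM} E. Gorsky, M. Hogancamp, A. Mellit, \emph{Tautological classes and symmetry in Khovanov--Rozansky homology}, arXiv:2103.01212.

\bibitem[GHW]{GHW} E. Gorsky, M. Hogancamp, P. Wedrich, \emph{Derived traces of Soergel categories}, arXiv:2002.06110.

\bibitem[HL]{HL} Q. Ho, P. Li, \emph{Graded character sheaves, HOMFLY-PT homology, and Hilbert schemes of points on $\CC^2$}, arXiv:2305.01306.

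\bibitem[Hu]{Hu} J. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[Ka]{Ka} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Lu]{Lu} V. Lunts, \emph{Formality of DG algebras (after Kaledin)}, J. Algebra 323 (2010).

\bibitem[OR]{OR} A. Oblomkov, L. Rozansky, \emph{Dualizable link homology}, arXiv preprint, 2019.

\bibitem[Ri]{Ri} L. Rider, \emph{Formality for the nilpotent cone and a derived Springer correspondence}, Adv. Math. 235 (2013).

\bibitem[Ro]{Ro} R. Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. 406 (2006).

\bibitem[Se]{Se} E. Segal, \emph{The closed state space of affine Landau--Ginzburg B-models}, J. Noncommut. Geom. 7 (2013).

\bibitem[So]{So} W. Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007).

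\end{thebibliography}

\end{document}
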